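\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathrm{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hyperbolic Cubics in Five Variables\\ via Stereographic Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Netzer's theorem that hyperbolic cubics in five
variables are Clifford realizable and therefore have spectrahedral
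hyperbolicity cones. Two stereographic projections lead from a cubic on
the three-sphere to a nonnegative quartic in the plane, which is a sum of
squares by Hilbert's theorem. Explicit formulas and the polar
decomposition of one $3\times3$ matrix turn these squares into a Clifford
realization. No analysis of extreme points and no quaternionic
determinantal representations are needed.
\end{abstract}

\section*{Introduction}

Every hyperbolic polynomial determines a convex cone, its hyperbolicity
cone. For the determinant of a definite Hermitian linear pencil, this is
the set on which the pencil is positive semidefinite, and such a set is
called \emph{spectrahedral}. The generalized Lax conjecture predicted
that there are no other hyperbolicity cones. This is true in three
variables~\cite{HeltonVinnikov}, for quadratic forms~\cite{NetzerThom},
and, by a recent preprint, for strictly hyperbolic
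polynomials~\cite{KummerNetzer}. A counterexample of degree $16$ in $23$
variables has been announced in~\cite{OpenAI}.

For cubics, the four-variable case goes back to the theory of cubic
surfaces~\cite{BuckleyKosir,Saunderson}. Netzer~\cite{Netzer} settled the
next case, including the cubics that are not strictly hyperbolic:
\emph{all hyperbolic cubic forms in five variables have spectrahedral
hyperbolicity cones.}

His result is more precise. Let $H_m$ be the set of cubic forms on $\R^m$
with $|q|\leqslant1$ on the unit sphere. These forms parametrize the
normalized hyperbolic cubics
\[
 h_q(t,x)=t^3-3\|x\|^2t+2q(x).
\]
Netzer introduces a compact convex subset $R_m\subseteq H_m$ of
\emph{Clifford realizable} forms, gives a pencil for the cone of $h_q$
whenever $q\in R_m$, and proves in~\cite[Theorem~3.9]{Netzer} that
\[
 R_4=H_4.
\]
His proof has three stages. A classification of contact sets and a
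dimension count show that the extreme points of $H_4$ are limits of cubics
with five maxima in general position. Stable polynomials and Moore
determinants then give quaternionic determinantal representations of these
cubics. Finally, a Gram matrix computation and a dilation argument convert
the representations into Clifford realizations.

We prove the same theorem (Theorem~\ref{t:main}) by treating an arbitrary
boundary point $q$ of $H_4$ directly. The function $1+q$ has a zero on
$S^3$. Stereographic projection from this zero turns it, up to a positive
factor, into the polynomial
\[
 (g-1)^2+(1+g)N+2r
\]
on $\R^3$, where $g,N$ are quadratic forms with $g+N=3\|\cdot\|^2$ and $r$
is a cubic form. In particular, $N+r$ is nonnegative on the ellipsoid
$g=1$. A second stereographic projection and Hilbert's theorem on ternary
quartics give a certificate for this inequality
(Proposition~\ref{p:sphere}). Substituting the certificate into the
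displayed polynomial yields a realization of $q$, except that the two
arguments of a bilinear map appear in the wrong order. A polar
decomposition exchanges them (Lemma~\ref{l:swap}).

The first two stages of the original proof thus disappear, and the third
shrinks to a substitution and the exchange lemma. We keep the framework
of~\cite{Netzer}, namely the normal form, the set $R_m$ and the pencil,
and we prove everything we use from it. Further precedents are named where
they occur. Beyond linear algebra and basic facts on hyperbolicity cones
and completely positive maps, the only result we quote is Hilbert's
theorem.

\section{Setup}

A real form $h$ is \emph{hyperbolic} with respect to $e$ if $h(e)>0$ and,
for each real vector $v$, all zeros of $\lambda\mapsto h(v+\lambda e)$ are
real. Its \emph{hyperbolicity cone} $\Lambda_+(h,e)$ consists of those $v$
for which none of these zeros is positive. Equivalently, it is the closure
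of the connected component of $e$ in $\{h>0\}$~\cite{Garding}.

Throughout, $m\geqslant2$. The set $H_m$ is the unit ball of the norm
$\|q\|_\infty=\max_{\|x\|=1}|q(x)|$ on cubic forms. We recall the normal
form from~\cite{Saunderson} and~\cite[Proposition~1.1]{Netzer}.

\begin{proposition}\label{p:normal}
Let $h$ be a cubic form in $m+1$ variables, hyperbolic with respect to
$e$, with $h(e)=1$. In suitable linear coordinates we have $e=(1,0)$ and
$h(t,x)=h_q(t,\Pi x)$, where $q\in H_m$ and $\Pi$ is an orthogonal
projection of $\R^m$. Moreover, $h_q$ is hyperbolic with respect to
$(1,0)$ for every $q\in H_m$.
\end{proposition}

\begin{proof}
Choose coordinates with $e=(1,0)$ and shift $t$ by a linear form in $x$ to
obtain $h=t^3-3b(x)t+2q(x)$. A polynomial of this shape has only real
zeros in $t$ if and only if $q(x)^2\leqslant b(x)^3$. This gives the last
assertion. It also shows $b\geqslant0$, so we may assume
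$b(x)=\|\Pi x\|^2$. Then $|q(x)|\leqslant\|\Pi x\|^3$. Hence $q\in H_m$,
and $q$ is bounded, thus constant, on each translate of $\ker\Pi$.
Therefore $q(x)=q(\Pi x)$.
\end{proof}

\section{Clifford realizations}

\subsection{Realizations and pencils}

The material of this subsection is due to
Netzer~\cite[Section~2.1]{Netzer}. Denote by $C_m$ the complex Clifford
algebra, that is, the universal unital $C^*$-algebra on self-adjoint
generators $c_1,\ldots,c_m$ with $c_ic_j+c_jc_i=2\delta_{ij}$. It has
dimension $2^m$. Put $c(x)=\sum_ix_ic_i$.

\begin{definition}
A cubic form $q$ on $\R^m$ is \emph{Clifford realizable} if
$q(x)=x^*\Theta(c(x))x$ for all $x\in\R^m$, for some unital completely
positive map $\Theta\colon C_m\to\M_m(\C)$. The set of these forms is
$R_m$.
\end{definition}

We will work with real matrices. A \emph{Clifford system} on $\R^m$ is a
linear map $\Gamma\colon\R^m\to\Sym_n(\R)$, for some $n\geqslant1$, with
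$\Gamma(x)^2=\|x\|^2I$. Note that $\|\Gamma(x)v\|=\|x\|\|v\|$, and that
$\Gamma(x)$ and $\Gamma(x')$ anticommute when $x\perp x'$.

\begin{lemma}\label{l:real}
A cubic form $q$ lies in $R_m$ if and only if
\begin{equation}\label{eq:real}
 q(x)=\ip{Vx}{\Gamma(x)Vx}
\end{equation}
for a Clifford system $\Gamma$ and a linear isometry
$V\colon\R^m\to\R^n$. The set $R_m$ is a compact convex subset of $H_m$,
stable under orthogonal changes of variables.
\end{lemma}

\begin{proof}
A Clifford system defines a unital $*$-representation $\pi$ of $C_m$ with
$\pi(c(x))=\Gamma(x)$. Given \eqref{eq:real}, we can thus take
$\Theta=V^*\pi(\cdot)V$. Conversely, by Stinespring's
theorem~\cite{Stinespring}, every unital completely positive map
$C_m\to\M_m(\C)$ equals $V^*\pi(\cdot)V$, where $\pi$ is a unital
$*$-representation on a Hilbert space $K$ of dimension at most $m2^m$ and
$V\colon\C^m\to K$ is an isometry. Viewing $K$ as a real Euclidean space
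gives \eqref{eq:real}.

Formula \eqref{eq:real} shows the orthogonal invariance and the bound
$|q(x)|\leqslant\|x\|^3$. Finally, $R_m$ is a linear image of the set of
unital completely positive maps, which is a closed convex set of
contractions in a finite-dimensional space.
\end{proof}

\begin{proposition}\label{p:pencil}
If $q$ is given by \eqref{eq:real}, then the hyperbolicity cone of $h_q$
with respect to $(1,0)$ is the set where
\[
 L(t,x)=\begin{pmatrix}t/2&(Vx)^T\\ Vx&tI+\Gamma(x)\end{pmatrix}
\]
is positive semidefinite.
\end{proposition}

\begin{proof}
Conjugation by $\Gamma(x')$, for a unit vector $x'\perp x$, takes
$\Gamma(x)$ to $-\Gamma(x)$. So the least eigenvalue of $\Gamma(x)$ is
$-\|x\|$, and $tI+\Gamma(x)\succ0$ if and only if $t>\|x\|$. In that case
the inverse of this block is $(tI-\Gamma(x))/(t^2-\|x\|^2)$, and its Schur
complement in $L$ is
\[
 \frac t2-\frac{t\|x\|^2-q(x)}{t^2-\|x\|^2}
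 =\frac{h_q(t,x)}{2(t^2-\|x\|^2)}.
\]
The function $h_q(\cdot,x)$ is nonpositive at $\|x\|$ and strictly
increasing from there on. Hence $L(t,x)\succ0$ if and only if $t$ exceeds
its largest zero $\rho(x)$. As $L(1,0)\succ0$, we have $L(t,x)\succeq0$ if
and only if $L(t+\varepsilon,x)\succ0$ for all $\varepsilon>0$. This means
$t\geqslant\rho(x)$, which describes the hyperbolicity cone.
\end{proof}

\subsection{Clifford squares and stereographic projection}

It is convenient to extend the notion of realizability to inhomogeneous
cubics on the sphere.

\begin{definition}
A function $f\colon S^{m-1}\to\R$ is a \emph{Clifford square} if there are
a Clifford system $\Gamma$ and an affine map $\psi\colon\R^m\to\R^n$ with
\[
 f(x)=\ip{\psi(x)}{(I+\Gamma(x))\psi(x)}\qquad(x\in S^{m-1}).
\]
\end{definition}

Clifford squares are preserved by orthogonal changes of variables, by
nonnegative scalar factors and, using direct sums, by addition.
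Nonnegative constants are Clifford squares: use a system
$\Gamma\oplus(-\Gamma)$ and a constant map $\psi=(v,v)$.

\begin{lemma}\label{l:parts}
Let $N$ be a quadratic form and $r$ a cubic form on $\R^m$. If $N+r$ is a
Clifford square on $S^{m-1}$, then there are a Clifford system $\Gamma$
and a linear map $Z$ with
\[
 N(x)=\|Zx\|^2,\qquad r(x)=\ip{Zx}{\Gamma(x)Zx}\qquad(x\in\R^m).
\]
In particular, a cubic form $q$ lies in $R_m$ if $1+q$ is a Clifford
square.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\psi(x)=v+Ax$ represent $N+r$, and put
$Zx=\Gamma(x)v+Ax$. For $\|x\|=1$, the difference
$\psi(x)-Zx=(I-\Gamma(x))v$ lies in the kernel of the symmetric matrix
$I+\Gamma(x)$. So on the sphere
\[
 N(x)+r(x)=\|Zx\|^2+\ip{Zx}{\Gamma(x)Zx}.
\]
Compare even and odd parts and use homogeneity. For $N=\|\cdot\|^2$ the
map $Z$ is an isometry, and Lemma~\ref{l:real} applies.
\end{proof}

Write the points of $S^{m-1}$ as $(s,y)\in\R\times\R^{m-1}$. Stereographic
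projection $u=y/(1-s)$ identifies $S^{m-1}\setminus\{(1,0)\}$ with
$\R^{m-1}$, and
\begin{equation}\label{eq:stereo}
 \frac{1+s}{1-s}=\|u\|^2,\qquad
 \frac1{1-s}=\frac{\|u\|^2+1}2,\qquad
 \frac s{1-s}=\frac{\|u\|^2-1}2.
\end{equation}
For a polynomial function $f$ on the sphere we set
\[
 \widehat f(u):=\frac{f(s,y)}{(1-s)^3}.
\]
The next criterion will be used twice, for $m=3$ and for $m=4$. The block
matrix in its proof is the usual way of adding a Clifford generator, as
in~\cite[Proposition~3.8]{Netzer}.

\begin{lemma}\label{l:lift}
Suppose that
\[
 \widehat f(u)=\|v+Au+J(u)Bu\|^2\qquad(u\in\R^{m-1}),
\]
where $v\in\R^n$, the maps $A,B\colon\R^{m-1}\to\R^n$ and
$J\colon\R^{m-1}\to\M_n(\R)$ are linear, and $J(u)^TJ(u)=\|u\|^2I$. Then
$f$ is a Clifford square.
\end{lemma}

\begin{proof}
Put
\[
 \Gamma(s,y)=\begin{pmatrix}-sI&J(y)\\ J(y)^T&sI\end{pmatrix},
 \qquad
 \psi(s,y)=\begin{pmatrix}(1-s)v+Ay\\ By\end{pmatrix}.
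\]
Since $J(y)$ is a square matrix, we also have $J(y)J(y)^T=\|y\|^2I$, so
$\Gamma$ is a Clifford system. On the sphere, for $s\ne1$, substitute
$y=(1-s)u$ and $1+s=(1-s)\|u\|^2$ to get
\begin{align*}
 \ip{\psi}{(I+\Gamma)\psi}
 &=(1-s)^3\bigl(\|v+Au\|^2+2\ip{v+Au}{J(u)Bu}+\|u\|^2\|Bu\|^2\bigr)\\
 &=(1-s)^3\widehat f(u)=f(s,y).
\end{align*}
By continuity the two ends also agree at $(1,0)$.
\end{proof}

\subsection{Cubics on the two-sphere}

The following is a variant of Hildebrand's semidefinite description of the
nonnegative cubics on $S^2$~\cite[Theorem~4.1]{Hildebrand}. He also works
in a stereographic coordinate, and then applies Woronowicz's
theorem~\cite{Woronowicz} to the dual cone. We project from a zero
instead. This allows us to use Hilbert's theorem~\cite{Hilbert} in its
affine form: \emph{a nonnegative polynomial of degree at most four on
$\R^2$ is a sum of squares of real polynomials of degree at most two.}

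\begin{proposition}\label{p:sphere}
Every polynomial $f$ of degree at most three that is nonnegative on $S^2$
is a Clifford square on $S^2$.
\end{proposition}

\begin{proof}
After subtracting the minimum of $f$ on $S^2$ and rotating, we may assume
$f(1,0)=0$. Since $1$ and $s$ are linear combinations of $1-s$ and $1+s$,
there is a cubic form $\Phi(\alpha,y,\beta)$ with
$f(s,y)=\Phi(1-s,y,1+s)$. By \eqref{eq:stereo},
\[
 \widehat f(u)=\Phi(1,u,\|u\|^2).
\]
The monomial $\beta^3$ does not occur in $\Phi$, because $f(1,0)=0$. So
$\widehat f$ has degree at most five and, being nonnegative, degree at
most four. Its quartic part comes from monomials containing $\beta$, and
is therefore divisible by $\|u\|^2$.

By Hilbert's theorem,
\[
 \widehat f(u)=\|v+Au+p(u)\|^2
\]
with $v\in\R^{2k}$, a linear map $A$ and a homogeneous quadratic map $p$
from $\R^2$ to $\R^{2k}$, for some $k\geqslant1$. Write
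\[
 p(u)=(u_1^2+u_2^2)\,p_0+(u_1^2-u_2^2)\,p_1+2u_1u_2\,p_2,
 \qquad p_j\in\R^{2k}.
\]
The polynomial $\|p(u)\|^2$ is the quartic part of $\widehat f$, so it
vanishes at the complex point $u=(1,i)$. This says that $\|p_1\|=\|p_2\|$
and $p_1\perp p_2$. We can thus identify $\R^{2k}$ isometrically with
$\C^k$ in such a way that $p_2=ip_1$. With $\zeta=u_1+iu_2$ we obtain
\[
 p(u)=|\zeta|^2p_0+\zeta^2p_1=\zeta\,(\bar\zeta p_0+\zeta p_1).
\]
Now Lemma~\ref{l:lift} applies, with $Bu=\bar\zeta p_0+\zeta p_1$ and with
$J(u)$ the multiplication by $\zeta$.
\end{proof}

\section{The case of five variables}

To apply Lemma~\ref{l:lift} on $S^3$, we need a substitute for the
multiplication by $\zeta$. It will come from a symmetry of bilinear maps
on $\R^3$.

\subsection{Exchanging the arguments of an orthogonal multiplication}

Encoding an orthogonal multiplication by the alternating part of its Gram
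form is classical; see~\cite{Parker} for small dimensions. For two
three-dimensional factors this part is a $3\times3$ matrix, a fact also
exploited in~\cite[Lemma~3.7]{Netzer}. The next lemma takes the place of
the dilation constructed there.

\begin{lemma}\label{l:swap}
Let $\mu\colon\R^3\times\R^3\to\R^n$ be bilinear with
$\|\mu(a,u)\|=\|a\|\|u\|$. Then there are $U\in SO(3)$ and $Q\in O(n)$
such that
\[
 \mu(a,u)=Q\,\mu(Uu,U^{-1}a)\qquad(a,u\in\R^3).
\]
\end{lemma}

\begin{proof}
By polarization, the multilinear form
$\ip{\mu(a,u)}{\mu(a',u')}-\ip a{a'}\ip u{u'}$ vanishes when $a=a'$ and
when $u=u'$. It is thus alternating in both pairs, so
\[
 \ip{\mu(a,u)}{\mu(a',u')}
 =\ip a{a'}\ip u{u'}+\ip{a\times a'}{M(u\times u')}
\]
for some $M\in\M_3(\R)$. Polar decomposition gives $M=DU$ with $D$
symmetric and $U$ orthogonal. Changing the sign of both if necessary, we
have $U\in SO(3)$, so that $U$ respects cross products. For
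$\nu(a,u):=\mu(Uu,U^{-1}a)$ we find
\begin{align*}
 \ip{\nu(a,u)}{\nu(a',u')}
 &=\ip u{u'}\ip a{a'}+\ip{U(u\times u')}{D(a\times a')}\\
 &=\ip{\mu(a,u)}{\mu(a',u')}.
\end{align*}
Two families in $\R^n$ with the same inner products differ by an
orthogonal map, so $\mu=Q\nu$ for some $Q\in O(n)$.
\end{proof}

\subsection{Clifford realizations for boundary cubics}

The expansion of $q$ below and the identities \eqref{eq:data} have
counterparts in~\cite[Proposition~3.6]{Netzer}. There the identities are
read off from a quaternionic determinantal representation. Here they
follow from \eqref{eq:key}.

\begin{proposition}\label{p:boundary}
Every cubic form $q$ on $\R^4$ with $\|q\|_\infty=1$ lies in $R_4$.
\end{proposition}

\begin{proof}
Since $q$ is odd, its minimum on $S^3$ is $-1$, and we may assume
$q(1,0)=-1$. The derivatives of $q$ in the $y$-directions vanish at this
point. Hence
\[
 q(s,y)=-s^3-\tfrac32s\bigl(\|y\|^2-g(y)\bigr)+\tfrac12r(y)
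\]
for a quadratic form $g$ and a cubic form $r$ on $\R^3$. Put $f=1+q$ and
$N(u)=3\|u\|^2-g(u)$. Writing $\sigma=\|u\|^2$, we get from
\eqref{eq:stereo}
\begin{align}
 4\widehat f
 &=\tfrac12(\sigma+1)^3-\tfrac12(\sigma-1)^3-3(\sigma-1)(\sigma-g)+2r
 \notag\\
 &=1-3g+3\sigma+3\sigma g+2r\notag\\
 &=(g-1)^2+(1+g)N+2r.\label{eq:key}
\end{align}
This polynomial is nonnegative, and so is its quartic part $3\sigma g$.
Thus $g\geqslant0$. For $0<\varepsilon<1$, the cubic
$(1-\varepsilon)q-\varepsilon s^3$ again lies in $H_4$ and equals $-1$ at
$(1,0)$, and for it $g$ is replaced by
$(1-\varepsilon)g+\varepsilon\|\cdot\|^2$. As $R_4$ is closed, we may
therefore assume that $g$ is positive definite, say $g(u)=\|Gu\|^2$ with
$G\in\M_3(\R)$ invertible.

By \eqref{eq:key} we have $N+r\geqslant0$ wherever $g=1$. In other words,
$(N+r)\circ G^{-1}$ is nonnegative on $S^2$. Proposition~\ref{p:sphere}
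and Lemma~\ref{l:parts} give a Clifford system
$\Gamma\colon\R^3\to\Sym_n(\R)$ and a linear map $Z\colon\R^3\to\R^n$ with
\begin{equation}\label{eq:data}
 N(u)=\|Zu\|^2,\qquad r(u)=\ip{Zu}{\Gamma(Gu)Zu},\qquad
 \Gamma(Gu)^2=g(u)I.
\end{equation}
Now \eqref{eq:key} reads
\begin{equation}\label{eq:sos}
 4\widehat f(u)=(g(u)-1)^2+\|Zu+\Gamma(Gu)Zu\|^2.
\end{equation}

Fix a unit vector $\xi\in\R^n$, and put
\[
 \Sigma=\Gamma\oplus\Gamma,\qquad
 Wu=\tfrac1{\sqrt3}\bigl(\Gamma(Gu)\xi,\;Zu\bigr)\in\R^{2n}.
\]
Then $\sqrt3\,\Sigma(Gu)Wu=\bigl(g(u)\xi,\,\Gamma(Gu)Zu\bigr)$, so
\eqref{eq:sos} becomes
\[
 4\widehat f(u)=\bigl\|(-\xi,0)+(0,Zu)+\sqrt3\,\Sigma(Gu)Wu\bigr\|^2.
\]
The map $W$ is an isometry, because $g+N=3\|\cdot\|^2$. Hence
Lemma~\ref{l:swap} applies to $\mu(a,u)=\Sigma(a)Wu$. Taking $a=Gu$ in its
conclusion gives
\[
 \sqrt3\,\Sigma(Gu)Wu=J(u)Bu,\qquad
 J(u):=Q\,\Sigma(Uu),\quad B:=\sqrt3\,WU^{-1}G.
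\]
Here $J(u)^TJ(u)=\Sigma(Uu)^2=\|u\|^2I$. By Lemma~\ref{l:lift}, $4f$ is a
Clifford square. So is $f=1+q$, and Lemma~\ref{l:parts} yields $q\in R_4$.
\end{proof}

\subsection{The five-variable result}

\begin{theorem}[Netzer]\label{t:main}
We have $R_4=H_4$. Moreover, the hyperbolicity cone of every hyperbolic
cubic form in five variables is spectrahedral.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:real}, $R_4$ is a convex subset of the norm ball $H_4$. By
Proposition~\ref{p:boundary} it contains all forms of norm one. So
$R_4=H_4$.

Let $h$ be a cubic form in five variables, hyperbolic with respect to $e$,
and scale it so that $h(e)=1$. By Proposition~\ref{p:normal} we may assume
$e=(1,0)$ and $h(t,x)=h_q(t,\Pi x)$ with $q\in H_4=R_4$. Then $(t,x)$ lies
in $\Lambda_+(h,e)$ if and only if $(t,\Pi x)$ lies in $\Lambda_+(h_q,e)$.
With the pencil $L$ of Proposition~\ref{p:pencil}, this gives
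\[
 \Lambda_+(h,e)=\{(t,x)\mid L(t,\Pi x)\succeq0\}.\qedhere
\]
\end{proof}

\begin{remark}
The proof of Proposition~\ref{p:pencil} also works on the complex
Stinespring space $K$, with adjoints in place of transposes. Since
$\dim K\leqslant64$ for $m=4$, we obtain Hermitian pencils of size at most
$65$, as in~\cite{Netzer}.
\end{remark}

\section{Conclusion}

One zero of $1+q$ on the sphere suffices to realize a cubic $q\in H_4$.
The dimension enters the argument at two places. After two projections
only two variables remain, so Hilbert's theorem applies, and
Lemma~\ref{l:swap} uses the cross product on $\R^3$. Some restriction of
this kind is necessary, since $R_m\ne H_m$ for all
$m\geqslant5$~\cite[Theorem~2.5]{Netzer}.

The original proof has two by-products that are not part of
Theorem~\ref{t:main} and that we have not reproved: quaternionic
determinantal representations of the cubics with five maxima in general
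position, and realizations satisfying
$\Theta(c(x))=\frac16\nabla^2q(x)$.

\section*{Declaration of AI assistance}

This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{BuckleyKosir}
A.~Buckley and T.~Ko\v{s}ir,
\emph{Determinantal representations of smooth cubic surfaces},
Geom. Dedicata \textbf{125} (2007), 115--140.

\bibitem{Garding}
L.~G{\aa}rding,
\emph{An inequality for hyperbolic polynomials},
J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{HeltonVinnikov}
J.~W. Helton and V.~Vinnikov,
\emph{Linear matrix inequality representation of sets},
Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem{Hilbert}
D.~Hilbert,
\emph{\"Uber die Darstellung definiter Formen als Summe von
Formenquadraten},
Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{Hildebrand}
R.~Hildebrand,
\emph{Semi-definite representations for sets of cubics on the 2-sphere},
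arXiv:2103.13270 (2021).

\bibitem{KummerNetzer}
M.~Kummer and T.~Netzer,
\emph{The generalized Lax conjecture for strictly hyperbolic polynomials},
arXiv:2609.24542 (2026).

\bibitem{Netzer}
T.~Netzer,
\emph{Clifford realizations of hyperbolic cubics},
arXiv:2609.12957 (2026).

\bibitem{NetzerThom}
T.~Netzer and A.~Thom,
\emph{Polynomials with and without determinantal representations},
Linear Algebra Appl. \textbf{437} (2012), 1579--1595.

\bibitem{OpenAI}
OpenAI,
\emph{A nonspectrahedral hyperbolicity cone},
preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Parker}
M.~Parker,
\emph{Orthogonal multiplications in small dimensions},
Bull. London Math. Soc. \textbf{15} (1983), 368--372.

\bibitem{Saunderson}
J.~Saunderson,
\emph{Certifying polynomial nonnegativity via hyperbolic optimization},
SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 661--690.

\bibitem{Stinespring}
W.~F. Stinespring,
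\emph{Positive functions on $C^*$-algebras},
Proc. Amer. Math. Soc. \textbf{6} (1955), 211--216.

\bibitem{Woronowicz}
S.~L. Woronowicz,
\emph{Positive maps of low dimensional matrix algebras},
Rep. Math. Phys. \textbf{10} (1976), 165--183.

\end{thebibliography}

\end{document}
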